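# Infinitely many stable vortex solutions of the semi-stiff Ginzburg–Landau problem at fixed ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berlyand and Rybalko proved that the semi-stiff Ginzburg–Landau problem in a doubly connected domain has at least $M$ stable solutions with vortices when $\varepsilon<\varepsilon_1(M)$, and that these vortices lie at distance $o(\varepsilon)$ from the boundary. We prove that, in every smooth multiply connected domain, there are infinitely many such solutions for each fixed small $\varepsilon$. Their vortices lie within $C\varepsilon^2/|\log\varepsilon|$ of the boundary, and their energy is determined up to $O(\varepsilon)$. All constants are independent of the boundary degrees. In doubly connected domains we determine exactly which of the Berlyand–Rybalko constrained problems have minimizers.

## 1. Introduction

Let $A\subset\mathbb C$ be a smooth bounded domain with boundary components $\Gamma_0,\dots,\Gamma_N$, where $N\ge1$. Each $\Gamma_l$ is oriented with $A$ on its left, and $\nu$ is the outer normal. Put
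$$E_\varepsilon(u)=\frac12\int_A|\nabla u|^2+\frac1{4\varepsilon^2}\int_A(1-|u|^2)^2,\qquad \mathcal J=\{u\in H^1(A;\mathbb C):|u|=1\text{ on }\partial A\}.$$
A *solution* is a critical point of $E_\varepsilon$ in $\mathcal J$, that is,
$$-\Delta u=\varepsilon^{-2}(1-|u|^2)u\ \text{ in }A,\qquad |u|=1,\quad u\times\partial_\nu u=0\ \text{ on }\partial A .$$
Solutions are smooth up to the boundary and satisfy $|u|\le1$ (Berlyand–Mironescu; see [BR, §2.1]). A solution is *stable* if it is a local minimizer in $\mathcal J$ for the $H^1$ topology.

Write $j=j(u)=\operatorname{Im}(\bar u\nabla u)$, and let $\deg_l u$ be the degree of $u$ on $\Gamma_l$. Let $V_l$ be the harmonic function equal to $1$ on $\Gamma_l$ and to $0$ on the rest of $\partial A$. The approximate bulk degree of [BR, D] is
$$\operatorname{abdeg}_l u=\frac1{2\pi}\int_A\nabla^\perp V_l\cdot j(u).$$
For $p,d\in\mathbb Z^{N+1}$ with $\sum_l d_l=0$, set
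$$\mathcal J^d=\{u\in\mathcal J:\ |\operatorname{abdeg}_lu-d_l|\le\tfrac12\ \text{for all } l\},\qquad m_\varepsilon(p,d)=\inf\{E_\varepsilon(u):u\in\mathcal J^d,\ \deg u=p\}.$$
We write $|p|=\sum|p_l|$, and $e_0,\dots,e_N$ for the standard basis.

By [BBH, Ch. I], the minimum $I_d$ of $\frac12\int|\nabla v|^2$ over $v\in H^1(A;S^1)$ with $\deg v=d$ is attained by a smooth map $u_d$, unique up to a constant phase. Moreover $j(u_d)=\nabla^\perp h_d$, where $h_d$ is harmonic and constant on each $\Gamma_l$. The *boundary current* $\gamma_d=\partial_\nu h_d$ satisfies $\int_{\Gamma_l}\gamma_d=2\pi d_l$.

### Previous results

For $N=1$, Berlyand and Rybalko [BR] proved that $m_\varepsilon(p,d)$ is attained if $d\neq0$, $(p_l-d_l)d_l\le0$ for each $l$, and $\varepsilon<\varepsilon_1(p,d)$. The minimizers are stable, their energy is $I_d+\pi|p-d|+o(1)$, and their vortices lie at distance $o(\varepsilon)$ from $\partial A$. Dos Santos [D] extended the existence theorem and the energy expansion to $N\ge2$, for bulk degrees that are nonzero and of one sign on the holes. In both papers the threshold on $\varepsilon$ and the error terms depend on $p$. They therefore give $M$ stable solutions only for $\varepsilon<\varepsilon_1(M)$.

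Nonattainment in the remaining cases with $N=1$ was conjectured in [BR]. Nonexistence results for given degrees were proved by Berlyand, Golovaty and Rybalko [BGR] and by Misiats [M]. See [DR] for related results on global minimizers.

### New results

Call $p$ *admissible* for $d$ if, for every $l$ with $p_l\ne d_l$, the function $(p_l-d_l)\gamma_d$ is negative somewhere on $\Gamma_l$. All the degrees treated in the existence theorems of [BR, D] are admissible.

**Theorem 1.** *There are $\varepsilon_0,C>0$, depending only on $A$ and $d$, such that the following hold for every $\varepsilon<\varepsilon_0$ and every $p\in\mathbb Z^{N+1}$.*

1. *If $p$ is admissible, then $m_\varepsilon(p,d)$ is attained.*
2. *If $(p_l-d_l)\gamma_d>0$ everywhere on some $\Gamma_l$, or if $d=0\ne p$, then $m_\varepsilon(p,d)$ is not attained.*
3. *Every minimizer $u$ is a stable solution, and*
$$-C\varepsilon\le E_\varepsilon(u)-I_d-\pi|p-d|\le0,\qquad |u(z)|\ge\tfrac12\ \text{ if }\ \operatorname{dist}(z,\partial A)\ge \frac{C\varepsilon^2}{|\log\varepsilon|}.$$
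*The zeros of $u$ in the layer along $\Gamma_l$ have total degree $p_l-d_l$.*

**Corollary 2.** *For every $\varepsilon<\varepsilon_0(A)$ there are infinitely many stable solutions with vortices, with pairwise different boundary degrees. More precisely, given an integer $M\ge1$ and $\varepsilon<\varepsilon_0(A,M)$, there is a stable solution of degree $p$ for every $p$ with $\min_l p_l\le M$ and $\max_lp_l\ge-M$.*

*Proof.* Choose $l\ne l'$ with $p_l\le M$ and $p_{l'}\ge-M$, and take $d=M(e_l-e_{l'})$. Then $\gamma_d$ is positive somewhere on $\Gamma_l$ and negative somewhere on $\Gamma_{l'}$. On any other component it has mean zero and, by unique continuation, does not vanish identically, so it changes sign. Hence $p$ is admissible. Only finitely many $d$ are used. ∎

For $N=1$, [BR] orients both curves counterclockwise and uses an inner degree $\mathsf p$, an outer degree $\mathsf q$ and a bulk degree $\mathsf d$. In our notation $p=(\mathsf q,-\mathsf p)$ and $d=(\mathsf d,-\mathsf d)$. By Hopf's lemma $\gamma_d$ has no zeros if $\mathsf d\neq0$, so Theorem 1 gives a complete classification.

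**Corollary 3.** *Let $A$ be doubly connected and $\varepsilon<\varepsilon_0(A,\mathsf d)$. For all $\mathsf p,\mathsf q\in\mathbb Z$, the constrained infimum is attained if and only if*
$$\mathsf d>0\text{ and }\mathsf p,\mathsf q\le \mathsf d,\qquad\text{or}\qquad \mathsf d<0\text{ and }\mathsf p,\mathsf q\ge \mathsf d,\qquad\text{or}\qquad \mathsf p=\mathsf q=\mathsf d=0 .$$

The main new point is the uniformity in $p$. The distance bound and the energy error also improve on [BR, D] for fixed $p$. Corollary 3 contains the conjecture of [BR] in uniform form; in view of [BGR, M], we claim no priority for nonexistence at fixed degrees when $N=1$. For $N\ge2$ and $d\ne0$, we do not decide the borderline case in which $(p_l-d_l)\gamma_d$ is nonnegative and has a zero on some $\Gamma_l$ with $p_l\neq d_l$.

As in [BR], we add one vortex at a time. This lowers $E_\varepsilon-\pi|\deg u-d|$ provided a certain boundary function $a$ is positive somewhere. The compactness arguments that give this positivity in [BR, D] require bounded energy, hence bounded $p$. We replace them by an inequality that does not involve the number of vortices (Proposition 7): if the vortex cores reach distance $t$ from the boundary, then
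$$\max a\ge c\,t\,|\log\varepsilon|/\varepsilon^2 .$$
This inequality yields existence, nonexistence and the distance bound.

## 2. Energy estimates uniform in the degrees

Outside §4, constants depend only on $A$ and $d$, and $\varepsilon$ is small in terms of $A$ and $d$. We identify vectors with complex numbers and write
$$s=|u|^2,\qquad \Pi=\frac1{4\varepsilon^2}\int_A(1-s)^2,\qquad F_\varepsilon(u)=E_\varepsilon(u)-\pi|\deg u-d| .$$

Near each $\Gamma_l$ fix orientation-preserving conformal coordinates $z=x+iy\in(\mathbb R/2\pi\mathbb Z)\times[0,\ell]$, smooth up to $\Gamma_l=\{y=0\}$. Take $\ell$ so small that these *collars* are disjoint. We also require that $h_d\ne h_d|_{\Gamma_l}$ on $\{0<y\le \ell\}$ whenever $\gamma_d$ has no zero on $\Gamma_l$.

We have $\operatorname{Jac}u=|\partial u|^2-|\bar\partial u|^2=\frac12\operatorname{curl}j$. So if $\zeta$ is smooth and equals a constant $\zeta_l$ on each $\Gamma_l$, then
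$$2\pi\sum_l\zeta_l\deg_lu=\int_A\big(\nabla^\perp\zeta\cdot j+2\zeta\operatorname{Jac}u\big)\qquad(u\in\mathcal J).\tag{2.1}$$
We also use the pointwise identity
$$j=-2i\,\bar u\,\bar\partial u+\tfrac12\nabla^\perp s .\tag{2.2}$$
For a function $\chi$ with $|\chi|\le1$, put
$$q_\chi=\tfrac12|\nabla u|^2-\chi\operatorname{Jac}u=(1-\chi)|\partial u|^2+(1+\chi)|\bar\partial u|^2\ge0,\qquad Q_\chi=\int_Aq_\chi .$$
If $\chi=\sum\sigma_lV_l$ with signs $\sigma_l=\pm1$, then (2.1) gives
$$E_\varepsilon(u)=Q_\chi+\Pi+\pi\sum_l\sigma_l(\deg_lu-\operatorname{abdeg}_lu).\tag{2.3}$$
Under weak $H^1$ convergence, $\operatorname{abdeg}$ and $\Pi$ are continuous and $Q_\chi$ is lower semicontinuous. Thus (2.3) recovers the Price Lemma of [BM]: if $u_n\in\mathcal J$, $\deg u_n=p$ and $u_n\rightharpoonup u$, then
$$\liminf E_\varepsilon(u_n)\ge E_\varepsilon(u)+\pi|p-\deg u|.\tag{2.4}$$

**Lemma 4.** *Let $\varepsilon_n\to0$, $u_n\in\mathcal J^d$ and $F_{\varepsilon_n}(u_n)\le I_d$, with no bound on $\deg u_n$. Then $\operatorname{abdeg}u_n\to d$, $F_{\varepsilon_n}(u_n)\to I_d$ and $\Pi(u_n)\to0$. Moreover, a subsequence converges weakly in $H^1_{\rm loc}(A)$ to a constant multiple of $u_d$.*

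*Proof.* It suffices to argue along subsequences. So fix signs with $\sigma_l(\deg_lu_n-d_l)\ge0$, and let $\chi=\sum\sigma_lV_l$. By (2.3),
$$F_{\varepsilon_n}(u_n)=Q_\chi(u_n)+\Pi(u_n)+\pi\sum_l\sigma_l(d_l-\operatorname{abdeg}_lu_n).\tag{2.5}$$
Hence $Q_\chi+\Pi$ is bounded. In particular $s_n\to1$ in $L^2$, $\bar\partial u_n$ is bounded in $L^2(\{\chi>-\frac12\})$, and $\partial u_n$ is bounded in $L^2(\{\chi<\frac12\})$.

Interior estimates for $\partial$ and $\bar\partial$ bound $u_n$ in $H^1_{\rm loc}$. Using also the $L^4$ bound, we may assume $u_n\to v$ weakly in $H^1_{\rm loc}$ and strongly in $L^2(A)$, with $|v|=1$. Since $\operatorname{Jac}v=0$,
$$\tfrac12\int_A|\nabla v|^2=Q_\chi(v)\le\liminf Q_\chi(u_n)<\infty .\tag{2.6}$$

Let $B$ be a vector field, smooth on $\overline A$ and supported in $\{\chi>-\frac12\}$. Since $s_n=1$ on $\partial A$, (2.2) gives
$$\int B\cdot j(u_n)=\int B\cdot(-2i\bar u_n\bar\partial u_n)+\frac12\int(1-s_n)\operatorname{curl}B\ \longrightarrow\ \int B\cdot j(v).$$
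Applying this to $\bar u_n$ handles fields supported in $\{\chi<\frac12\}$. By a partition of unity and (2.1), $\operatorname{abdeg}u_n\to\operatorname{abdeg}v=\deg v$. Each entry of this integer vector is within $\frac12$ of the corresponding entry of $d$, so $\deg v=d$. Thus the left side of (2.6) is at least $I_d$, and the remaining claims follow from (2.5). ∎

Consequently, for small $\varepsilon$ and all $u\in\mathcal J^d$,
$$F_\varepsilon(u)\ge I_d-1,\qquad\text{and}\qquad F_\varepsilon(u)\le I_d\ \Longrightarrow\ \max_l|\operatorname{abdeg}_lu-d_l|\le\tfrac14.\tag{2.7}$$
A *low-energy solution* is a solution $u\in\mathcal J^d$ with $F_\varepsilon(u)\le I_d$.

**Lemma 5.** *Let $u$ be a low-energy solution and $p=\deg u$. Then $s\ge\frac12$ wherever $\operatorname{dist}(\cdot,\partial A)\ge\varepsilon$, and $u$ has winding number $d_l$ on the curve at distance $\varepsilon$ from $\Gamma_l$. If $d=0$, then $p=0$. In general,*
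$$F_\varepsilon(u)\ge I_d-C\varepsilon,\qquad \Pi\le C\varepsilon .$$
*If $p_l\ge d_l$, then in the collar of $\Gamma_l$,*
$$\int_{\{y<4\varepsilon\}}|\bar\partial u|^2+\int_{\{y<\ell\}}|2\bar u\bar\partial u+\nabla h_d|^2\le C\varepsilon.\tag{2.8}$$

*Proof.* Since $|u|\le1$, the equation gives
$$|\nabla u|\le C/\min(\varepsilon,\operatorname{dist}(\cdot,\partial A)).$$
So if $1-s(z)=\beta$, then $1-s\ge\beta/2$ on a disc of radius $c\beta\min(\varepsilon,\operatorname{dist}(z,\partial A))$. It follows that
$$1-s(z)\le C\,\Pi^{1/4}\min\big(1,\operatorname{dist}(z,\partial A)/\varepsilon\big)^{-1/2}.\tag{2.9}$$
By Lemma 4, this proves the first claim.

Let $d_l'$ be the winding numbers in the statement. If $\zeta$ is smooth and equals $\zeta_l$ within distance $\varepsilon$ of each $\Gamma_l$, then, because $\operatorname{curl}(j/s)=0$ where $s>0$,
$$\int_A\nabla^\perp\zeta\cdot j/s=2\pi\sum_l\zeta_ld_l'.\tag{2.10}$$
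For a fixed $\zeta$ that is locally constant near $\partial A$, the left side tends to $2\pi\sum\zeta_ld_l$ along every sequence as in Lemma 4. Hence $d'=d$ for small $\varepsilon$.

Choose signs with $\sigma_l(p_l-d_l)\ge0$, taking $\sigma_l=1$ when $p_l=d_l$. Now let $\chi=\cos\vartheta$, where $\vartheta$ is a fixed smooth function such that $\chi=\sigma_l$ on the $l$-th collar. Then $|\nabla\chi|^2\le C(1-\chi^2)$, so $|\nabla\chi|^2|\nabla u|^2\le Cq_\chi$. By (2.1) and (2.10),
$$|F_\varepsilon(u)-Q_\chi-\Pi|=\frac12\Big|\int\nabla^\perp\chi\cdot j\,\frac{1-s}{s}\Big|\le C\varepsilon(Q_\chi+\Pi).\tag{2.11}$$
Thus $Q_\chi+\Pi\le2I_d$. If $d=0$, this forces $|u|\equiv1$, and so $p=d'=0$.

Put $X=j-\frac12\chi\nabla^\perp s$ and $X_d=\nabla^\perp h_d$. The identities $s|\nabla u|^2=|j|^2+\frac14|\nabla s|^2$ and $s\operatorname{Jac}u=\frac12\nabla^\perp s\cdot j$ give $q_\chi\ge sq_\chi\ge\frac12|X|^2$. So the three terms of
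$$\mathcal E=\Pi+\int\big(q_\chi-\tfrac12|X|^2\big)+\frac12\int|X-X_d|^2$$
are nonnegative, and $Q_\chi+\Pi=\mathcal E+\int X\cdot X_d-I_d$.

Modify $h_d$ within distance $2\varepsilon$ of $\partial A$ to obtain $\tilde h$ that equals $h_d|_{\Gamma_l}$ within distance $\varepsilon$ of $\Gamma_l$ and satisfies $|\nabla\tilde h|+\varepsilon|\nabla^2\tilde h|\le C$. By (2.10) and integration by parts,
$$2I_d=\int\nabla^\perp\tilde h\cdot \frac js=\int\nabla^\perp\tilde h\cdot \frac Xs-\frac12\int\log s\ \operatorname{div}(\chi\nabla\tilde h).$$
The last integral is bounded in modulus by $C\varepsilon^{-1/2}\|1-s\|_{2}\le C\sqrt{\varepsilon\mathcal E}$. In the preceding integral, replacing $1/s$ by $1$ costs $O(\varepsilon)$. Replacing $\tilde h$ by $h_d$ then costs at most
$$C\varepsilon^{1/2}\|X\|_{L^2(\operatorname{dist}<2\varepsilon)}\le C(\varepsilon+\sqrt{\varepsilon\mathcal E}).$$
Together with (2.11), this gives
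$$F_\varepsilon(u)=I_d+\mathcal E+O(\varepsilon+\sqrt{\varepsilon\mathcal E}).$$
Since $F_\varepsilon(u)\le I_d$, we get $\mathcal E\le C\varepsilon$ and $F_\varepsilon(u)\ge I_d-C\varepsilon$. Where $\chi=1$ we have $q_\chi=2|\bar\partial u|^2$ and $X=-2i\bar u\bar\partial u$, so $\mathcal E\le C\varepsilon$ implies (2.8). ∎

## 3. The cost of one more vortex

In collar coordinates a solution satisfies
$$-\Delta u=k(1-s)u,\quad s\le1,\qquad\text{with } s=1,\ j_2=0\ \text{ on }\{y=0\}.\tag{3.1}$$
Here $k=k_0(z)/\varepsilon^2$, and $k_0$ is smooth, positive and independent of $\varepsilon$.

Since $\operatorname{div}j=0$ and $j_2(x,0)=0$, there is a real function $\psi$, periodic in $x$, with
$$\nabla\psi=-2\bar u\bar\partial u=(j_2,-j_1)-\tfrac12\nabla s,\qquad\psi(x,0)=0.$$
Put $g=2|\bar\partial u|$ and $a(x)=\psi_y(x,0)$. Applying $\partial$ to $\bar\partial\psi=-\bar u\bar\partial u$, we obtain
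$$\Delta\psi=f:=ks(1-s)-g^2,\qquad|\nabla\psi|^2=sg^2.\tag{3.2}$$
Where $s>0$, the identity $\operatorname{curl}(j/s)=0$ reads
$$\Delta w=\operatorname{div}Y,\qquad w:=-\log s\ge0,\quad Y:=2\nabla\psi/s.\tag{3.3}$$
Finally, $s_y\le0$ on $\{y=0\}$, so $a\ge-j_1$ there.

The criterion $a>0$ in the next lemma is due to Rodiac and Sandier [RS] (see also [DR, §2.1]); it refines the constructions in [BR, D]. We include a short proof.

**Lemma 6.** *Let $u\in\mathcal J\cap C^\infty(\overline A)$ and $x_0\in\Gamma_l$. There are smooth $u^\lambda\in\mathcal J$ with $\deg u^\lambda=\deg u+e_l$ such that, as $\lambda\downarrow0$, $u^\lambda\rightharpoonup u$ in $H^1$ and $E_\varepsilon(u^\lambda)\to E_\varepsilon(u)+\pi$. If $u$ is a solution, then*
$$E_\varepsilon(u^\lambda)=E_\varepsilon(u)+\pi-2\pi a(x_0)\lambda+o(\lambda).$$

*Proof.* Take $x_0=0$. Let $0\le\theta\le1$ be a cutoff supported in a small disc and equal to $1$ near $0$. Set $u^\lambda=ub$, where $b=\big(\frac{z-i\lambda}{z+i\lambda}\big)^{\theta(z)}$, with the principal branch where $\theta\ne1$. Then $|b|=1$ on $\partial A$, and the degree increases by $e_l$.

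Let $\beta=-2i\theta/z$. The function $\bar\partial b$ is supported in $\operatorname{supp}\nabla\theta$, where $b=1+\lambda\beta+O(\lambda^2)$ in $C^1$. Also $(1-|b|^2)/\lambda\to-2\operatorname{Re}\beta$ pointwise, with the integrable bound $C/|z|$. Since $E_\varepsilon=2\int|\bar\partial u|^2+\Pi+\pi\sum_l\deg_l u$, dominated convergence gives
$$E_\varepsilon(u^\lambda)-E_\varepsilon(u)-\pi=\lambda\operatorname{Re}\int\Big[\big(g^2-ks(1-s)\big)\beta+4\,\overline{\bar u\bar\partial u}\;\bar\partial\beta\Big]+o(\lambda).$$
This proves the first assertion.

For a solution, the integrand equals $-4\bar\partial(\beta\,\partial\psi)$. Apply $\int_D\bar\partial G=\frac1{2i}\oint_{\partial D} G\,dz$ outside a small half-disc centred at $0$. On $\{y=0\}$ the product $\beta\,\partial\psi$ is real, so this part of the boundary contributes nothing to the real part. On the small semicircle $\beta\,\partial\psi\sim-a(0)/z$. Hence $\operatorname{Re}\int\bar\partial(\beta\,\partial\psi)=\pi a(0)/2$. ∎

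By complex conjugation one can also lower a degree at cost $\pi+o(1)$. Starting from $u_d$ and using the weak continuity of $\operatorname{abdeg}$, we recover the known bound
$$m_\varepsilon(p,d)\le I_d+\pi|p-d|\qquad\text{for all }p.\tag{3.4}$$
By (2.7) and (3.4), the constraint on $\operatorname{abdeg}$ is inactive at a minimizer. Since $\deg$ is locally constant on $\mathcal J$, **every minimizer is a stable low-energy solution.**

## 4. The logarithmic inequality

This section works at the length scale $\varepsilon$. Write $S_b=\mathbb R\times[0,b]$, and let $\mathbb H$ be the upper half-plane.

**Proposition 7.** *For every $\Lambda\ge1$ there are $\eta\in(0,\frac14]$ and $\delta_0,c>0$ with the following property. Let $u$ and $k$ be smooth on $S_2$, periodic in $x$ with an arbitrary common period, and satisfy (3.1). Suppose that, for some $\delta\le\delta_0$,*
$$\Lambda^{-1}\le k\le\Lambda,\qquad|k(z)-k(z')|\le\delta|z-z'|^{1/4},\qquad g\le\delta\ \text{ on }S_2,\qquad1-s\le\delta\ \text{ for }y\ge\delta.\tag{4.1}$$
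*If $Z=\{s\le1-\eta\}$ is nonempty and $t=\max_Zy$, then*
$$\max a\ \ge\ c\,t\log(1/\delta).$$

In this section constants depend only on $\Lambda$. Until $\eta$ is fixed in §4.3, we assume only that $\eta$ is small and $2\delta\le\eta$. Put
$$T=\max(t,\max a),\qquad\text{so that}\quad 0<t\le T\le\delta.$$
We will prove $T\ge c\,t\log(1/\delta)$. For small $\delta$ this forces $T>t$, hence $T=\max a$.

### 4.1. Preliminaries

The function $f$ is bounded and $|\nabla\psi|\le\delta$, so $\nabla\psi$ is bounded in $C^{1/2}(S_{3/2})$. For $y\ge t$ we have $0\le w\le2\eta$, $|Y|\le C\delta$, and $f(z)=\Phi(z,w(z))$, where
$$\Phi(z,w)=k(z)(e^{-w}-e^{-2w})-|\nabla\psi(z)|^2e^{w}.$$
For $z,z'\in S_{3/2}$ and $0\le w\le2\eta$,
$$c\le\Phi_w\le C,\qquad|\Phi_{ww}|\le C,\qquad|\Phi(z,w)-\Phi(z',w)|\le C\delta|z-z'|^{1/4}.\tag{4.2}$$

We use two standard facts about a half-disc $D$ of radius $\rho$ centred at $x_0\in\mathbb R$. Both follow from odd reflection. First, if $\Delta v=\operatorname{div}B$ in $D$, then $v$ differs from the harmonic function with the same boundary values by at most $C\rho\|B\|_\infty$. Second, if $H\ge0$ is harmonic in $D$ and vanishes on the diameter, then
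$$H(z)\le C_1\frac y\rho\,H(x_0+i\rho/2)\qquad(|z-x_0|\le\rho/2).\tag{4.3}$$
Fix the absolute constant $R=\max(4,4C_1)$.

**Lemma 8.** *If $x_0+iy_0\in Z$, there is $z_1\in S_1$ with $|z_1-x_0|\le Rt$ and $|\nabla\psi(z_1)|\le t$.*

*Proof.* Otherwise $|\nabla\psi|>t$ on the closed half-disc of radius $Rt$ about $x_0$. There $s>0$, and $|Y|=2g^2/|\nabla\psi|\le2\delta^2/t$. So $w$ differs by at most $C\delta^2$ from a nonnegative harmonic function vanishing on the diameter. Since $w(x_0+iRt/2)\le2\eta$, (4.3) gives
$$\eta\le w(x_0+iy_0)\le 2\eta\, C_1/R+C\delta^2\le\eta/2+C\eta^2 .$$
This is false for small $\eta$. ∎

The next two lemmas are linear. Put $W(z)=|y|^{-3/4}+(1+|z|)^{1/4}$, and let $B_L^+$ be the closed upper half-disc of radius $L$ about $0$.

**Lemma 9.** *Let $L\ge2$, and let $\Psi\in C^2(B_L^+)$ vanish on $\{y=0\}$, with $|\Delta\Psi|\le W$ and $|\nabla\Psi|\le L^{5/4}$. Then there are $b,b'\in\mathbb R$ such that $\Psi^\sharp=\Psi-by-b'xy$ satisfies*
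$$|\nabla\Psi^\sharp|\le C(1+|z|)^{5/4}\quad\text{on }B^+_{L/2}.$$
*On bounded subsets of $B_{L/2}^+$, $\nabla\Psi^\sharp$ has a modulus of continuity independent of $L$ and $\Psi$.*

*Proof.* Extend $\Psi$ oddly, and set
$$G(z)=\frac1{4\pi}\int_{|\zeta|<L}\Delta\Psi(\zeta)\Big[\frac1{z-\zeta}+\mathbf 1_{|\zeta|>1}\Big(\frac1\zeta+\frac z{\zeta^2}\Big)\Big]\,d^2\zeta .$$
For $|\zeta|>1$ the bracket equals $z^2/(\zeta^2(z-\zeta))$. Also
$$\int_{B(z,\rho)}W\le C\rho^{5/4}+C\rho^2(1+|z|+\rho)^{1/4}.$$
Summing over dyadic annuli gives $|G|\le C(1+|z|)^{5/4}$ and uniform local $C^{1/4}$ bounds.

The function $\partial\Psi-G$ is holomorphic and $O(L^{5/4})$ in $\{|z|<L\}$. On $\{|z|\le L/2\}$ it therefore differs from its affine Taylor polynomial at $0$ by at most $C|z|^2L^{-3/4}$. By oddness it is purely imaginary on $\mathbb R$, so this polynomial has the form $-\frac i2(b+b'z)=\partial(by+b'xy)$. ∎

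The following is a Liouville theorem for the Signorini problem. Its proof is the classical Denjoy–Carleman–Ahlfors argument.

**Lemma 10.** *Let $V$ be continuous on $\overline{\mathbb H}$ and harmonic in $\mathbb H$, with $|V|\le C(1+|z|)^{5/4}$, $V_y\ge0$ in $\mathbb H$, and $V\le0$ on $\mathbb R$. Let $\Sigma\subset\mathbb R$ be closed. Suppose that $V=0$ on $\Sigma$, and that $V_y\to0$ as $y\to0$ locally uniformly on $\mathbb R\setminus\Sigma$. Then $V_y$ is constant.*

*Proof.* If $V=0$ on $\mathbb R$, odd reflection shows that $V$ is a multiple of $y$. Otherwise extend $V$ evenly. The extension is subharmonic, being the limit of $V(x,|y|+h)$ as $h\downarrow0$, and it is harmonic off $\Sigma$. If $V\le0$ everywhere, it is therefore constant.

In the remaining case the three functions
$$v_1=\max(-V,0),\qquad v_2=\max(V,0)\mathbf 1_{y>0},\qquad v_3=\max(V,0)\mathbf 1_{y<0}$$
are continuous and not identically zero, and their positivity sets are disjoint. Each is harmonic where it is positive, hence subharmonic.

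Let $D_m(r)=\int_{B_r}|\nabla v_m|^2$, and let $\theta_m(r)$ be the angular measure of $\{v_m>0\}$ on $\partial B_r$. For large $r$ each $\theta_m(r)$ is positive, by the maximum principle. Wirtinger's inequality then gives, for almost every large $r$,
$$D_m\le\int_{\partial B_r}v_m\partial_rv_m\le\frac{r\theta_m}{2\pi}D_m' .$$
Since $\sum\theta_m\le2\pi$, we get $(\log D_1D_2D_3)'\ge9/r$. But Caccioppoli's inequality gives $D_m\le Cr^{5/2}$, and $15/2<9$. This is a contradiction. ∎

### 4.2. Regularity above height $T$

Put $\omega(y)=\delta y^{1/4}+(T/y)^{3/4}$. Let $K$ be the least constant such that
$$\operatorname{osc}_{B(z,y/2)}w\le K\omega(y)\qquad\text{whenever }z=x+iy,\ 2T\le y\le1.\tag{4.4}$$
By periodicity, $K$ is finite and equality holds at some point.

For points $z,z'$ with heights in $[2T,1]$, (4.4) implies
$$|w(z)-w(z')|\le C(K+1)\big(\omega(y)+\omega(y')+\delta|x-x'|^{1/4}\big),\qquad w(z)\le C(K+1)\big(\delta+(T/y)^{3/4}\big).\tag{4.5}$$
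To see this, chain the discs in (4.4) vertically up to height $\min(1,\max(y,y',|x-x'|))$ and then horizontally, and sum the geometric series. When $|x-x'|>1$, and for the second inequality, use $0\le w\le2\delta$ at height $1$.

**Lemma 11.** *There are $\eta_1,K_1>0$, depending only on $\Lambda$, such that $K\le K_1$ whenever $2\delta\le\eta\le\eta_1$.*

*Proof.* Otherwise there is a sequence of examples with $\eta_n\to0$ and $K_n\to\infty$. We often omit the index $n$, and we pass to subsequences freely.

*Step 1: rescaling.* Translate so that equality holds in (4.4) at $z=ir$, and put $E=K\omega(r)\le2\eta$. Then $E\to0$ and $T/r\to0$. Also $r\to0$: if $r$ stayed bounded below, then eventually $E\le2\delta$, which would bound $K$. Moreover
$$\frac T{rE}\le\frac{(T/r)^{1/4}}K\to0,\qquad\frac{\delta r^{1/4}}E\le\frac1K\to0.\tag{4.6}$$
Define
$$M_n(z)=\frac{w(rz)-w(ir)}E,\qquad\Psi_n(z)=\frac{\psi(rz)-\frac12f(ir)r^2y^2}{r^2E}.$$
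By (4.5), $|M_n|\le CW$ for $2T/r\le y\le1/r$. By (3.3), $\Delta M_n$ is the divergence of a field of size $O(r\delta/E)=o(1)$. Hence $M_n\to M$ locally uniformly in $\mathbb H$, where $M$ is harmonic and
$$\operatorname{osc}_{B(i,1/2)}M=1,\qquad|M|\le CW,\qquad y|\nabla M|\le C(y^{-3/4}+y^{1/4}).\tag{4.7}$$
The last bound follows from (4.4). We will reach a contradiction by showing that $M$ is constant.

We have $|\Delta\Psi_n|\le CW$ for $0<y\le1/r$. For $y\ge2T/r$ this follows from (4.2). For $y<2T/r$ it follows from $|f|\le C$ and $1/E\le(r/T)^{3/4}\le(2/y)^{3/4}$. By (4.2), (4.6) and $E\to0$, we also have $\Delta\Psi_n\to\kappa M$ locally uniformly in $\mathbb H$, for some $\kappa>0$.

The second bound in (4.5) gives $\delta+|f(ir)|\le CEr^{-1/4}$, so $|\nabla\Psi_n|\le Cr^{-5/4}$ for $y\le1/r$. Lemma 9, with $L=1/r$, now provides $b_n,b_n'$ such that $\Psi_n-b_ny-b_n'xy$ converges in $C^1_{\rm loc}(\overline{\mathbb H})$.

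*Step 2: boundary conditions.* The closed sets $Z_n/r_n$ lie in $\{y\le T/r\}$. We may assume that they converge, in the sense of Kuratowski, to a closed set $\Sigma\subset\mathbb R$, possibly empty.

Suppose $x_0\in\mathbb R\setminus\Sigma$. Some half-disc of radius $\rho$ about $x_0$ misses $Z_n/r_n$ for large $n$. There $|Y(rz)|\le C\delta$, so $w(r\,\cdot)/E=H_n+o(1)$ uniformly, with $H_n\ge0$ harmonic and zero on the diameter. By (4.3), for a small fixed $y$,
$$H_n(x_0+iy)\le\tfrac12H_n(x_0+i\rho/2).$$
The difference $H_n(x_0+i\rho/2)-H_n(x_0+iy)$ is bounded, because $M_n$ is locally bounded. So $H_n(x_0+i\rho/2)$ is bounded, and hence so is $w(ir)/E$. Using (4.3) again, we conclude:

> $(*)$ If $\Sigma\ne\mathbb R$, there is a constant $c_0$ such that $M+c_0\ge0$ in $\mathbb H$, and $M+c_0$ extends continuously by $0$ to $\mathbb R\setminus\Sigma$.

If $\Sigma=\emptyset$, then $M+c_0$ is a multiple of $y$, which contradicts (4.7). So $\Sigma\ne\emptyset$.

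For $x_0\in\Sigma$, Lemma 8 and (4.6) give points $z_n\to x_0$ with
$$|\partial_y\Psi_n(z_n)|\le CT/(rE)\to0.$$
On all of $\mathbb R$ we have $\partial_y\Psi_n\le T/(rE)\to0$. Thus the affine functions $b_n+b_n'x$ are bounded at $\operatorname{Re}z_n$ and bounded above at $\operatorname{Re}z_n\pm1$. It follows that $b_n$ and $b_n'$ are bounded. Hence $\Psi_n\to\Psi$ in $C^1_{\rm loc}(\overline{\mathbb H})$, where
$$\Delta\Psi=\kappa M,\qquad|\nabla\Psi|\le C(1+|z|)^{5/4},\qquad\Psi=0\text{ and }\Psi_y\le0\text{ on }\mathbb R,\qquad\Psi_y=0\text{ on }\Sigma.$$

*Step 3: reduction to Lemma 10.* Let $M^*$ be a harmonic conjugate of $M$, with $M^*_y=M_x$ and $M^*_x=-M_y$. Integrating the gradient bound in (4.7) gives $|M^*|\le CW$. The functions
$$U=\Psi_y-\tfrac\kappa2\,yM,\qquad\widetilde U=\Psi_x-\tfrac\kappa2\,yM^*$$
are harmonic in $\mathbb H$, continuous on $\overline{\mathbb H}$, and $O((1+|z|)^{5/4})$. On $\mathbb R$ we have $U=\Psi_y$ and $\widetilde U=0$.

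So $\widetilde U$ is a multiple of $y$. After adding a constant to $M^*$, we have $\widetilde U=0$. Then $\Psi_{xx}=-\frac\kappa2yM_y$, and
$$U_y=\kappa M-\Psi_{xx}-\tfrac\kappa2M-\tfrac\kappa2yM_y=\tfrac\kappa2M.$$
If $\Sigma=\mathbb R$, then $U$ vanishes on $\mathbb R$ and is a multiple of $y$. Otherwise, by $(*)$, Lemma 10 applies to $V=U+\frac\kappa2c_0y$. In both cases $M$ is constant, contradicting (4.7). ∎

### 4.3. Proof of Proposition 7

Fix $\eta=\eta_1$. Choose $x_0+it\in Z$, and let $z_1$ be given by Lemma 8. Translate so that $z_1=iy_1$. Then $y_1,|x_0|\le Rt$. Put
$$T'=2RT,\qquad\rho=T/\delta.$$
For small $\delta$ we have $3T'\le\rho\le1$. Let $\theta(y)$ be a fixed cutoff with values in $[0,1]$, equal to $1$ for $y\le1$ and to $0$ for $y\ge3/2$.

*Step 1: a positive harmonic approximation of $w$.* Let $M\ge0$ now denote the Poisson extension of $w(\cdot,t)$ to $\{y>t\}$. In that half-plane,
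$$\Delta(\theta w)=\operatorname{div}(\theta Y+2w\nabla\theta)-Y\cdot\nabla\theta-w\Delta\theta .$$
Integrating the last two terms in $y$, we can write the right side as $\operatorname{div}B$, where $|B|\le C\delta$ and $B=0$ for $y\ge2$.

The Green function of $\{y>t\}$ with pole $z$ has gradient of modulus $(y-t)/(\pi|\zeta-z||\zeta-z^*|)$ at $\zeta$, where $z^*$ is the reflection of $z$. Its integral over $\{t<\operatorname{Im}\zeta<2\}$ is at most $C\min(y,1)^{1/4}$. Since $\theta w-M$ is bounded and vanishes at height $t$,
$$|\theta w-M|\le C\delta\min(y,1)^{1/4}.\tag{4.8}$$

The interior gradient estimate gives $|\nabla s|\le C/t$ at height $t$. So $w(x,t)\ge\eta/2$ for $|x-x_0|\le ct$. Therefore $\mu(y):=M(iy)$ satisfies
$$\mu(y)\ge c\,t/y\quad(y\ge T'),\qquad0\le\mu(y)\le C\delta\quad(y\ge1).\tag{4.9}$$

*Step 2: linearization of $f$.* Let $y_*$ minimize $\omega$ on $[2T,1]$, and put $w_*=w(iy_*)$. By (4.5) and Lemma 11, for $T'\le y\le1$,
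$$|w(z)-w_*|\le C\big(\delta|z|^{1/4}+(T/y)^{3/4}\big).$$
Since $w$ is bounded there, $(w-w_*)^2\le C(\delta|z|^{1/4}+(T/y)^{3/2})$. Expanding $\Phi(0,\cdot)$ at $w_*$, and using (4.2) and (4.8), we get
$$f=b+\kappa M+O\big(\delta|z|^{1/4}+(T/y)^{3/2}\big)\qquad(T'\le y\le1),\tag{4.10}$$
where $b$ and $\kappa$ are constants and $c\le\kappa\le C$.

*Step 3: Green's formula.* Let $P(x,y)=y/(\pi(x^2+y^2))$ for $y\ne0$, and set
$$\varphi(x,y)=\tfrac12P(x,y-y_1)+\tfrac12P(x,y+y_1)-P(x,y+\rho).$$
The sum of the first two terms is the $y_1$-derivative of the Green function of $-\Delta$ in $\mathbb H$ with pole $iy_1$. Green's representation of $\theta\psi$ and the semigroup property of $P$ give
$$\int_{\mathbb H}\varphi\,\Delta(\theta\psi)=\int_{\mathbb R}P(x,\rho)a(x)\,dx-\psi_y(z_1)\le2T.\tag{4.11}$$
We have $\int|\varphi|\,dx\le2$ for almost every $y$. For $y\ge T'$ we also have $\int\varphi\,dx=0$ and $|\varphi|\le C\rho/|z|^2$. Hence, on the left side of (4.11):

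- The region $y<T'$ contributes $O(T)$, because $f$ is bounded.
- The region $y>1$ contributes $O(\delta\rho)=O(T)$, because $|\Delta(\theta\psi)|\le C\delta\mathbf 1_{y\le2}$ there.
- In the region $T'<y<1$, the constant $b$ in (4.10) contributes $0$, and the error term contributes at most
$$C\delta\rho\int_{S_1}|z|^{-7/4}+C\int_{T'}^1(T/y)^{3/2}\,dy\le CT .$$

It follows that $\int_{\{T'<y<1\}}\varphi M\le CT$. On the other hand, Poisson's formula and (4.9) give
$$\begin{aligned}\int_{\{T'<y<1\}}\varphi M&=\frac12\sum_\pm\int_{T'}^1\big[\mu(2y\pm y_1)-\mu(2y+\rho)\big]\,dy=\frac14\sum_\pm\Big[\int_{2T'\pm y_1}^{2T'+\rho}\mu-\int_{2\pm y_1}^{2+\rho}\mu\Big]\\&\ge\frac12\int_{3T'}^{\rho}\mu-C\delta\rho\ \ge\ c\,t\log\frac1{6R\delta}-CT .\end{aligned}$$
So $T\ge c\,t\log(1/\delta)$ for small $\delta$, as required. ∎

## 5. Proof of Theorem 1

In §§5.1–5.3, $u$ is a low-energy solution of degree $p$, and we work in the collar of a component $\Gamma_l$ with $p_l\ge d_l$. The case $p_l\le d_l$ reduces to this one by $(u,p,d)\mapsto(\bar u,-p,-d)$. Put $h=h_d-h_d|_{\Gamma_l}$. The sign of $h_y(x,0)$ is opposite to that of $\gamma_d$. Since $\psi=h=0$ on $\{y=0\}$, (2.8) gives
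$$\|\psi-h\|_{H^1(\{y<\ell\})}\le C\varepsilon^{1/2}.\tag{5.1}$$

### 5.1. The hypotheses of Proposition 7

**Lemma 12.** *The map $z\mapsto u(\varepsilon z)$, with coefficient $k_0(\varepsilon z)$, satisfies (4.1) with $\delta=\varepsilon^{1/8}$ and $\Lambda=\Lambda(A)$.*

*Proof.* In this proof all quantities refer to the rescaled map. The conditions on $k$ are clear. By (2.9) and $\Pi\le C\varepsilon$, we have $1-s\le C\varepsilon^{1/4}\delta^{-1/2}\le\delta$ for $y\ge\delta$, throughout the rescaled collar.

It remains to bound $g_*=\max_{S_3}g$. By Lemma 5, over one period of $S_4$,
$$\|g\|_{L^2}\le C\varepsilon^{1/2},\qquad\|1-s\|_{L^3}\le C\varepsilon^{1/3}.$$
The function $G=2\partial\bar u$ satisfies $|G|=g$ and $\bar\partial G=-\frac12k(1-s)\bar u$. Interior estimates give $g\le C\varepsilon^{1/3}$ on $\{y=3\}$. On $\{y=0\}$ we have $g=|a|$.

Convolve $\mathbf 1_{S_3}\bar\partial G$ with the fundamental solution $e^{-z^2}/(\pi z)$ of $\bar\partial$. The result is continuous, periodic and $O(\varepsilon^{1/3})$ on $S_3$, and it differs from $G$ by a holomorphic function. The maximum principle therefore gives
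$$g_*\le\max|a|+C\varepsilon^{1/3}.$$

Let $D$ be the unit half-disc about $x_0\in\mathbb R$. Since $\psi=0$ on the diameter, odd reflection and (3.2) give
$$|a(x_0)|\le C\|\nabla\psi\|_{L^2(D)}+C\int_D\frac{(1-s)+g^2}{|z-x_0|}\le C\varepsilon^{1/3}+C\varepsilon^{1/2}g_* .$$
For the term in $g^2$ we split the integral at $|z-x_0|=\varepsilon^{1/2}/g_*$. Combining the two bounds yields $g_*\le C\varepsilon^{1/3}\le\delta$. ∎

We return to the unscaled collar. Let $Z$ be the part of it where $s\le1-\eta$, with $\eta$ as in Proposition 7. By the proof above, $Z\subset\{y\le\delta\varepsilon\}$. If $Z\ne\emptyset$ and $t=\max_Zy$, then Proposition 7 gives
$$\max a\ \ge\ c\,\frac{t\,|\log\varepsilon|}{\varepsilon^2}>0.\tag{5.2}$$

### 5.2. Location of the vortices and nonexistence

Suppose $Z\ne\emptyset$, and let $v=e^{2\psi}-1$. By (3.2),
$$\Delta v=2e^{2\psi}\big(ks(1-s)+(2s-1)g^2\big)\ge-\varepsilon^{-2}\mathbf 1_{\{y\le t\}} .$$
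Here we used $s\ge\frac12$ for $y>t$, and $g\le\delta/\varepsilon$ and $|\psi|\le\delta$ for $y\le t$.

By (5.1) and Fubini's theorem, there is $\ell'\in[\ell/2,\ell]$ such that $|\psi-h|\le C\varepsilon^{1/2}$ on $\{y=\ell'\}$. Put $B=\max(0,\max_{\{y=\ell'\}}v)$, so that $B\le C$. The maximum principle gives
$$v(x,y)\le\varepsilon^{-2}\int_0^y(t-y')_+\,dy'+\frac{By}{\ell'}\qquad(0\le y\le\ell').$$
Differentiating at $y=0$ yields $2a\le t/\varepsilon^2+B/\ell'$. For small $\varepsilon$, comparison with (5.2) shows that
$$0<t\le\frac{CB\,\varepsilon^2}{|\log\varepsilon|}.\tag{5.3}$$
This applies in every collar. Together with Lemma 5, (3.4) and the last statement of §3, it proves part 3.

Now suppose that $p_l>d_l$ and $\gamma_d>0$ on $\Gamma_l$. By the choice of $\ell$, we have $h\le-c$ on $\{\ell/2\le y\le\ell\}$. So $B=0$, and (5.3) is impossible. Hence $Z=\emptyset$, and Lemma 5 gives $p_l=d_l$, a contradiction. Thus there is no low-energy solution of degree $p$, and in particular no minimizer. The case $d=0\ne p$ is contained in Lemma 5. This proves part 2.

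### 5.3. The strict inequality

**Lemma 13.** *Suppose that $m_\varepsilon(p,d)$ is attained, that $p_l\ge d_l$, and that $\gamma_d<0$ somewhere on $\Gamma_l$. Then*
$$m_\varepsilon(p+e_l,d)<m_\varepsilon(p,d)+\pi .$$
*The same holds with $p-e_l$ in place of $p+e_l$ if instead $p_l\le d_l$ and $\gamma_d>0$ somewhere on $\Gamma_l$.*

*Proof.* By conjugation it suffices to prove the first statement. Let $u$ be a minimizer. By (2.7), the maps $u^\lambda$ of Lemma 6 lie in $\mathcal J^d$ for small $\lambda$. So it is enough to show that $a>0$ somewhere on $\Gamma_l$. If $Z\ne\emptyset$, this is (5.2).

Suppose $Z=\emptyset$. Fix a smooth $\zeta\ge0$ on the collar, independent of $\varepsilon$ and $p$, that vanishes near $\{y=\ell\}$ and satisfies $\int_{\{y=0\}}\zeta h_y>0$. The field $j/s=\nabla^\perp\psi/s+\frac12\nabla^\perp\log s$ is curl-free in the whole collar. Using (5.1) and $\|1-s\|_2\le C\varepsilon$, we get
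$$\int_{\{y=0\}}\zeta j_1=\int\frac{\nabla\zeta\cdot\nabla\psi}s-\frac12\int\Delta\zeta\,\log s=-\int_{\{y=0\}}\zeta h_y+O(\varepsilon^{1/2})<0 .$$
Hence $a\ge-j_1>0$ at some point. ∎

### 5.4. Existence

All the smallness conditions imposed on $\varepsilon$ depend only on $A$ and $d$. Fix such an $\varepsilon$. We prove part 1 by induction on $|p-d|$, following the scheme of [BR].

Let $p$ be admissible. Let $u\in\mathcal J^d$ be a weak limit of a minimizing sequence for $m_\varepsilon(p,d)$, and put $p'=\deg u$. By (2.7), (2.4) and (3.4),
$$I_d-1+\pi|p'-d|+\pi|p-p'|\le E_\varepsilon(u)+\pi|p-p'|\le m_\varepsilon(p,d)\le I_d+\pi|p-d|.\tag{5.4}$$
The nonnegative integer $|p'-d|+|p-p'|-|p-d|$ is therefore at most $1/\pi$, so it is zero. This means that each $p_l'$ lies between $d_l$ and $p_l$. In particular $p'=p$ if $p=d$, which starts the induction.

Suppose $p'\ne p$, and join $p'$ to $p$ by a shortest lattice path. Every vertex of this path other than $p$ is admissible and closer to $d$ than $p$ is. By the induction hypothesis, its infimum is attained. Each step moves away from $d$, so by the admissibility of $p$, Lemma 13 applies to it. Summing over the steps,
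$$m_\varepsilon(p,d)<m_\varepsilon(p',d)+\pi|p-p'|\le E_\varepsilon(u)+\pi|p-p'| ,$$
which contradicts (5.4). Hence $p'=p$, and $u$ is a minimizer. This completes the proof of Theorem 1. ∎
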